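# Exact density thresholds for Bloch oscillations in two coupled Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract**: We locate the loops of the lowest Bloch band of two miscible condensates in out-of-phase optical lattices, using the full Gross-Pitaevskii equations and no trial function. Two explicit densities $\beta_1,\beta_2$ govern the problem. Under an explicit condition on the lattice depth, both condensates have a loop if and only if $n_1>\beta_1$ and $n_2>\beta_2$. In sufficiently shallow lattices, a stable window of $n_1/n_2$ exists if and only if $n_2<\beta_2$. We obtain the edges of the window in closed form in the shallow and deep limits, together with bounds valid at every depth and mass ratio. The earlier variational criterion overestimates the stable region, even in the shallow limit.

Condensates in accelerated optical lattices perform Bloch oscillations [1], and interactions can destroy them. Above a critical density the lowest band of a single condensate develops a loop at the zone boundary, and adiabatic following fails [2-6]. Signatures of the loop have been observed [7]. For two condensates, Ranjan, Bhattacherjee and ManMohan [8] predicted stable oscillations between two critical ratios, $N_{C1}<n_1/n_2<N_{C2}$. They kept two plane waves and used one mixing angle for both species. Exact sinusoidal solutions of the coupled equations are known [9,10], and the linear stability of moving mixtures has been studied [11]. To our knowledge, this work does not settle where the loops of a mixture begin. Does the window survive in the full equations, and where are its edges? In this article we answer these questions by exploiting the convexity of the energy in the densities.

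We take the lattices of Ref. [8], $V_{01}\sin^2(\pi x/d)$ and $V_{02}\cos^2(\pi x/d)$. We set $\hbar=1$, measure $x$ in units of $d/2\pi$ and drop constants, so that

$$V_1=-a_1\cos x,\qquad V_2=a_2\cos x,\qquad a_i=V_{0i}/2>0. \tag{1}$$

Write $\langle\cdot\rangle$ for the average over a period, $(\phi,\chi)=\langle\bar\phi\chi\rangle$ and $\|\phi\|^2=(\phi,\phi)$. The mean energy is

$$E=\Big\langle\sum_i\big(D_i|\psi_i'|^2+V_i\rho_i\big)+\tfrac12\,\rho\cdot U\rho\Big\rangle,\qquad \rho_i=|\psi_i|^2,\quad D_i=4E_{ri}, \tag{2}$$

where $E_{ri}$ are the recoil energies. A *ground state* minimizes $E$ subject to $\langle\rho_i\rangle=n_i>0$ and $\psi_i(x+2\pi)=e^{2\pi ik_i}\psi_i(x)$. Its energy $e(k)$ is the lowest band.

We assume a repulsive, miscible mixture: all $U_{ij}>0$ and $\Delta=U_{11}U_{22}-U_{12}^2>0$. Throughout, $j$ denotes the component other than $i$. Define

$$M=\begin{pmatrix}U_{11}&-U_{12}\\-U_{12}&U_{22}\end{pmatrix},\qquad \beta=M^{-1}a,\qquad \beta_i=\frac{U_{jj}V_{0i}+U_{12}V_{0j}}{2\Delta}. \tag{3}$$

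The entries of $M^{-1}$ are positive, and $U_{ii}\beta_i=a_i+U_{12}\beta_j$. A stationary state $\Phi$ obeys

$$L_i\Phi_i=0,\qquad L_i=-D_i\partial_x^2+W_i-\mu_i,\qquad W_i=V_i+(U\rho)_i. \tag{4}$$

We use the standard fact [12] that the lowest eigenvalue of such an operator is simple unless $k_i=\frac12$ (mod 1), where it is at most double.

**Result 1.** *All ground states at given $n,k$ have the same densities, and $L_i\ge0$. Each $\Phi_i$ is unique up to a phase and, at the zone boundary, complex conjugation. The densities are even and depend continuously on $n,k$. On $[0,\pi]$, $\rho_1$ is nonincreasing and $\rho_2$ is nondecreasing.*

*Proof.* As in Ref. [13], first minimize (2) over density matrices of trace $n_i$. The kinetic energy provides compactness, so a minimizer exists. Its first variation shows that each density matrix is supported in the lowest eigenspace of $-D_i\partial_x^2+W_i$.

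If that space is two-dimensional, it has a real basis $\phi_1,\phi_2$, and $\rho_i=A\phi_1^2+2B\phi_1\phi_2+C\phi_2^2$ with $AC\ge B^2$. We may take $A>0$. The single function $[A\phi_1+(B+i\sqrt{AC-B^2})\phi_2]/\sqrt A$ has the same density and energy. So there is a ground state $\Phi$ with $L_i\ge0$.

Any admissible $\psi$, with density difference $\delta\rho$, satisfies the identity

$$E[\psi]-E[\Phi]=\sum_i(\psi_i,L_i\psi_i)+\tfrac12\langle\delta\rho\cdot U\delta\rho\rangle. \tag{5}$$

Every ground state therefore has $\delta\rho=0$ and $\psi_i\in\ker L_i$. Uniqueness up to phase and conjugation follows because $\phi_1^2,\phi_1\phi_2,\phi_2^2$ are linearly independent. Continuity follows from uniqueness and compactness.

Finally, rearrange $\rho_1$ symmetrically about $0$ and $\rho_2$ about $\pi$. This does not increase $\|(\sqrt{\rho_i})'\|$, $\langle V_i\rho_i\rangle$ or $\langle\rho_1\rho_2\rangle$ [14], and it preserves $\langle\rho_i^2\rangle$. If $\rho_i>0$, the phase gradient is $J_i/\rho_i$, with constant current $J_i=\mathrm{Im}\,\bar\Phi_i\Phi_i'$. Keeping $J_i$ fixed preserves both the total phase and its kinetic energy, since $\langle1/\rho_i\rangle$ is unchanged (compare Ref. [15]). If $\rho_i$ vanishes somewhere, the required phase jump can be placed at the zero. The rearranged state is thus a ground state, and by uniqueness it has the original densities. ∎

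We call the gap of component $i$ *open* if $\dim\ker L_i=1$ and *closed* otherwise. At $k_i=\frac12$ we say that the component has a *loop* if $J_i\ne0$. Two states with currents $\pm J_i$ then cross, and $e(k)$ has a cusp.

A loop implies a closed gap, because $\Phi_i$ and $\bar\Phi_i$ are then independent. If $J_i=0$, then $\Phi_i$ is real up to a phase and antiperiodic, so it has a node. Thus *a loop is present exactly when $\rho_i>0$ everywhere*. Result 6 below confirms that open gaps give Bloch oscillations and that loops destroy adiabatic following.

**Result 2.** *Let $k_i=\frac12$. For all lattice depths and masses, and all $n_j,k_j$,*

$$n_i<\frac{a_i}{U_{ii}}\ \Rightarrow\ \text{open gap},\qquad\quad n_i>\frac{\pi}{\sqrt6}\,\beta_i\approx1.283\,\beta_i\ \Rightarrow\ \text{loop}. \tag{6}$$

*Proof.* Differentiating (4) gives $L_i\Phi_i'=-W_i'\Phi_i$. Since $L_i\ge0$, we get $\langle W_i'\rho_i'\rangle\le0$, and therefore

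$$U_{ii}\|\rho_i'\|\le a_i/\sqrt2+U_{12}\|\rho_j'\|.$$

Applying $M^{-1}$ yields

$$\|\rho_i'\|\le\beta_i/\sqrt2. \tag{7}$$

If $\rho_i(x_0)=0$, integration by parts over $[x_0,x_0+2\pi]$ gives $n_i=-\langle(x-x_0-\pi)\rho_i'\rangle\le\pi\|\rho_i'\|/\sqrt3$. This proves the second implication.

For the first, take $i=1$ and freeze $\rho_2$. Minimize the resulting one-component energy over even antiperiodic functions of mean density $n_1$. The minimizer is $\psi=\sqrt2\cos(x/2)f(x)$, with $f$ smooth, positive, and even about $0$ and $\pi$. Its equation is

$$D_1\big(\cos^2\tfrac x2\,f'\big)'=\cos^2\tfrac x2\;wf,\qquad w=(1+\cos x)(U_{11}f^2-a_1)+U_{12}\rho_2+\text{const}. \tag{8}$$

Since $n_1=\langle(1+\cos x)f^2\rangle$, we have $U_{11}\min f^2<a_1$.

Suppose the minimum of $f$ is attained at some $x_0\in[0,\pi)$. Then $w(x_0)\ge0$. Because $\rho_2$ is nondecreasing and $f\ge f(x_0)$, the expression for $w$ gives $w(x)>w(x_0)$ on $(x_0,\pi]$. Hence $\cos^2(x/2)f'$ increases strictly on $[x_0,\pi]$. This is impossible, as it vanishes at both ends. So $f(x)>f(\pi)$ on $[0,\pi)$.

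Now consider the second solution $\chi=\psi\int_0^x\psi^{-2}$ of the linear equation obeyed by $\psi$. It vanishes at $0$, is positive on $(0,\pi]$, and satisfies

$$\chi'(\pi)=\frac{f(\pi)}{2\sqrt2}\int_0^\pi\frac{f(\pi)^{-2}-f(x)^{-2}}{\cos^2(x/2)}\,dx>0.$$

Let $\phi>0$ on $(0,\pi]$ be the lowest odd antiperiodic eigenfunction of the same linear operator, with eigenvalue $\lambda$. Green's identity gives $\lambda\int_0^\pi\chi\phi=D_1\chi'(\pi)\phi(\pi)>0$. The operator is therefore nonnegative, with kernel spanned by $\psi$. By the one-component form of (5), $\psi$ is the only minimizer of the frozen problem, up to a phase. Hence $\Phi_1=\psi$ and the gap is open. A shift by $\pi$ treats $i=2$. ∎

We now go to the point $k_1=k_2=\frac12$ studied in Ref. [8]. There we write

$$L_i=D_i\big(-\partial_x^2-\tfrac14\big)+w_i,\qquad \bar w_i=\langle w_i\rangle,\qquad \tilde w_i=w_i-\bar w_i.$$

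Testing $L_i\ge0$ on $\cos(x/2)$ and $\sin(x/2)$, and using $\|\Phi_i'\|^2\ge n_i/4$, gives

$$\bar w_i\ge|\langle w_i\cos x\rangle|,\qquad \langle w_i\rho_i\rangle\le0. \tag{9}$$

**Result 3.** *(a) If $n_1\ge\beta_1$ and $n_2\ge\beta_2$, then at every depth the ground states have*

$$\rho_1=n_1+\beta_1\cos x,\qquad\rho_2=n_2-\beta_2\cos x,\qquad J_i=\pm\tfrac12\sqrt{n_i^2-\beta_i^2}, \tag{10}$$

$$\mu_i=E_{ri}+(Un)_i,\qquad e=\sum_iE_{ri}n_i+\tfrac12n\cdot Un-\tfrac14a\cdot\beta. \tag{11}$$

*Both gaps are closed, and component $i$ has a loop exactly when $n_i>\beta_i$.*

*(b) Suppose that $n_i<\beta_i$ for at least one $i$, and that*

$$\sum_i\frac{U_{ii}(\beta_i-n_i)_+}{E_{ri}}\le6. \tag{12}$$

*Then some component with $n_i<\beta_i$ has an open gap.*

The solutions in (a) are of the known type [3,9,10]. What we add is that they are the ground states, and that loops in both components cannot persist beyond their range of existence while (12) holds.

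*Proof.* Let $\rho^*$ be the pair of functions in (10), whether or not they are positive, and put $\eta=\rho-\rho^*$. By (3), $V+U\rho^*$ is constant, so $\tilde w=U\eta$. Using (9),

$$\langle\eta\cdot U\eta\rangle=\sum_i\langle w_i\eta_i\rangle\le-\sum_i\langle w_i\rho_i^*\rangle\le\sum_i(\beta_i-n_i)\,\bar w_i. \tag{13}$$

In case (a) this forces $\eta=0$. The $W_i$ are then constant, so $\Phi_i$ is a combination of $e^{\pm ix/2}$. Equations (10) and (11) follow.

For (b) we show that a closed gap makes $\bar w_i$ quadratically small:

$$\bar w_i\le\frac{13}{80}\,\frac{\|\tilde w_i\|^2}{E_{ri}}. \tag{14}$$

The argument adapts the method used to bound the cost of disturbing a Fermi sea [16]. Drop the index $i$. Let $\gamma$ be the rank-two projector on $\ker L$, and let $\sigma(x)$ be its density, which has mean 2. Use the basis $e^{ipx}$, $p\in\mathbb Z+\frac12$. Let $P$ project on $p=\pm\frac12$, and put $Q=\gamma-P$.

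From $\gamma^2=\gamma$ we get $\sum_{p'}|Q_{pp'}|^2=|Q_{pp}|$. Also $Q_{pp}\le0$ for $|p|=\frac12$, $Q_{pp}\ge0$ otherwise, and $\mathrm{tr}\,Q=0$. With $\lambda_p=|p^2-\frac54|$ it follows that

$$K\equiv\sum_p\big(p^2-\tfrac14\big)\gamma_{pp}=\sum_p\lambda_p|Q_{pp}|=\sum_{p,p'}\frac{\lambda_p+\lambda_{p'}}2|Q_{pp'}|^2.$$

For $m\ne0$, the $m$-th Fourier coefficient of $\sigma$ is $\sum_pQ_{p+m,p}$. Moreover,

$$\sum_p\frac2{\lambda_p+\lambda_{p+m}}\le\sum_p\frac1{\lambda_p}=4+2\sum_{l\ge2}\frac1{l^2+l-1}\le4+\frac{12}5\sum_{l\ge2}\frac1{l(l+1)}=\frac{26}5.$$

The Cauchy-Schwarz inequality thus gives $\|\sigma-2\|^2\le26K/5$. Since $0=\mathrm{tr}(L\gamma)=DK+2\bar w+\langle\tilde w\sigma\rangle$,

$$2\bar w\le\|\tilde w\|\sqrt{26K/5}-DK\le\frac{13\|\tilde w\|^2}{10D},$$

which is (14).

Suppose now that every component with $n_i<\beta_i$ has a closed gap. Cauchy-Schwarz also gives $\|\tilde w_i\|^2\le U_{ii}\langle\eta\cdot U\eta\rangle$. Combining this with (12)-(14),

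$$\langle\eta\cdot U\eta\rangle\le\tfrac{39}{40}\langle\eta\cdot U\eta\rangle.$$

Hence $\rho=\rho^*$. But one $\rho_i^*$ takes negative values, a contradiction. ∎

We can now decide when the window exists. Call the mixture *stable* when both gaps are open at $k_1=k_2=\frac12$.

**Result 4.** *(a) Assume*

$$U_{12}\Big(\frac{\beta_2}{E_{r1}}+\frac{\beta_1}{E_{r2}}\Big)\le6. \tag{15}$$

*Then both components have a loop if and only if $n_1>\beta_1$ and $n_2>\beta_2$. For every $n_2<\beta_2$ the mixture is stable on an interval of $n_1$. If also $n_2>a_2/U_{22}$, there are loops on both sides of this interval: in component 2 for small $n_1$, and in component 1 for large $n_1$.*

*(b) There is an absolute constant $\kappa_0>0$ with the following property. If $\kappa\equiv\max_iU_{ii}\beta_i/E_{ri}\le\kappa_0$, a stable value of $n_1$ exists if and only if $n_2<\beta_2$.*

For two species with equal parameters and $\theta=U_{12}/U_{11}$, condition (15) reads $V_0\le6E_r(1-\theta)/\theta$.

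*Proof of (a).* If both gaps are closed, Result 2 gives $n_i\ge a_i/U_{ii}$, that is, $U_{ii}(\beta_i-n_i)\le U_{12}\beta_j$. Then (15) implies (12), and Result 3 forces $n_i\ge\beta_i$ for both $i$. The first claim follows from Result 3(a).

Fix $n_2<\beta_2$. By (6) and continuity, there is a smallest $n_1>0$ at which gap 1 closes. Gap 2 must be open there, so both gaps are open just below that value.

As $n_1\to0$, the function $\Phi_2$ becomes a minimizing sequence for the one-component energy. If $n_2>a_2/U_{22}$, identity (5) shows that the minimizing density is $n_2-(a_2/U_{22})\cos x>0$. The convergence is uniform by (7), so component 2 has a loop for small $n_1$. Large $n_1$ is covered by (6).

*Proof of (b).* All constants in this proof are absolute. Since $U_{12}\beta_j\le U_{ii}\beta_i$, (15) holds when $\kappa\le3$. It remains to show that stability implies $n_i<\beta_i$.

In a stable mixture, (6) gives $n_i\le\pi\beta_i/\sqrt6$. Equations (7) and (9) give $\|w_i\|_\infty\le CU_{ii}\beta_i$. Put

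$$z_i=\frac{\|w_i\|_\infty}{U_{ii}},\qquad c_i=\pm2\langle\rho_i\cos x\rangle,\qquad s_i=\pm2\langle w_i\cos x\rangle,$$

with the upper sign for $i=1$. Then $s=M(c-\beta)$.

By Result 1 the node of $\Phi_1$ is at $\pi$. So $\Phi_1=\sqrt2\,\alpha\cos(x/2)+q$, where $q$ contains only higher harmonics. Projecting (4) on those harmonics gives $\|q\|_\infty\le C\sqrt{n_1}\,\|w_1\|_\infty/D_1$. For small $\kappa$ we may therefore take $\alpha\ge\sqrt{n_1}/2$, and uniformly in $x$,

$$\rho_1=n_1(1+\cos x)+O(\kappa z_1). \tag{16}$$

Projecting (4) on $\cos(x/2)$ gives $\bar w_1+s_1/2=O(\kappa U_{11}z_1)$. As $\bar w_1\ge0$, we also have $|s_1|=-s_1+O(\kappa U_{11}z_1)$. The same statements hold for component 2 after a shift by $\pi$.

By (16), the part of $w_i$ beyond its first harmonic is $O(\kappa)(U_{ii}z_i+U_{12}z_j)$. Bounding $\|w_i\|_\infty$ by its mean, its first harmonic and this remainder, we obtain

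$$-s_i\ge\tfrac23U_{ii}z_i-C\kappa\,(U_{ii}z_i+U_{12}z_j).$$

Using $U_{12}^2<U_{11}U_{22}$,

$$\Delta\,(\beta_i-c_i)=-U_{jj}s_i-U_{12}s_j\ge\big(\tfrac23-2C\kappa\big)U_{jj}\,(U_{ii}z_i+U_{12}z_j).$$

Now $\Delta\le U_{11}U_{22}$, and $c_i=n_i+O(\kappa z_i)$ by (16). Hence $\beta_i-n_i\ge z_i/2$ for small $\kappa$. An open gap requires $w_i\ne0$, so $n_i<\beta_i$. ∎

The edges of the window have closed forms in two limits. The shallow limit is $E_{r1},E_{r2}\to\infty$ and the deep limit is $E_{r1},E_{r2}\to0$, with $a,U,n$ fixed. Put $h_j(n_j)=\beta_j$ for $n_j\ge\beta_j$. For $n_j<\beta_j$ put

$$\text{shallow: }\ h_j=n_j;\qquad\quad\text{deep: }\ h_j=\beta_j(1-\cos\xi)-n_j,\quad n_j=\frac{\beta_j}\pi(\sin\xi-\xi\cos\xi), \tag{17}$$

where $0<\xi<\pi$.

**Result 5.** *Sufficiently far into either limit, component $i$ has a loop if*

$$U_{ii}n_i>a_i+U_{12}\,h_j(n_j), \tag{18}$$

*and an open gap if the opposite strict inequality holds.*

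*Proof.* Take $i=1$. In each limit the densities converge to the unique minimizer of the strictly convex functional $\langle V\cdot\rho+\frac12\rho\cdot U\rho\rangle$ over a convex set.

- In the shallow limit, the kinetic energy confines $\Phi_i$ to the span of $e^{\pm ix/2}$. The set is $\rho_{1,2}=n_{1,2}\pm c_{1,2}\cos x$ with $|c_i|\le n_i$.
- In the deep limit, the kinetic energy of any smooth trial state tends to zero. The set consists of all $\rho_i\ge0$ with mean $n_i$.

By (7), the convergence is uniform.

We ask when the limiting $W_1$ is constant. In that case, eliminating $\rho_1$ gives $W_2=(\Delta/U_{11})(\rho_2+\beta_2\cos x)+\text{const}$. The minimum conditions for $\rho_2$ then give $c_2=\min(n_2,\beta_2)$ in the shallow limit and $\rho_2=\beta_2(\text{const}-\cos x)_+$ in the deep limit. In both cases $\rho_2(\pi)-n_2=h_2(n_2)$, so

$$U_{11}\min\rho_1=U_{11}n_1-a_1-U_{12}h_2(n_2).$$

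If (18) holds, this pair is admissible and satisfies all the minimum conditions. It is therefore the limit, and $\rho_1>0$ gives a loop. If the opposite strict inequality holds, the limiting $W_1$ cannot be constant.

In the shallow limit this means $W_1\to\text{const}+s_1\cos x$ with $s_1\ne0$. By degenerate perturbation theory the gap tends to $|s_1|>0$.

In the deep limit it means that the limiting $\rho_1$ vanishes on some interval $[x_e,\pi]$. Then $B=W_1-\mu_1$ converges uniformly to a function that is zero on $[0,x_e]$ and strictly increasing on $[x_e,\pi]$.

Suppose the gap is closed. Then $D_1\phi''=B\phi$ has two solutions $\phi_e,\phi_o$, positive on $(0,\pi)$, with

$$\phi_e(0)=\phi_o'(0)=1,\qquad \phi_e'(0)=\phi_o(0)=\phi_e(\pi)=\phi_o'(\pi)=0.$$

Their Wronskian gives $|\phi_e'(\pi)|\,\phi_o(\pi)=1$.

Fix $x_2\in(x_e,\pi)$ and $b>0$ such that $B\ge b^2$ on $[x_2,\pi]$ for small $D_1$. Put $\ell=b(\pi-x_2)$ and choose $0<\zeta<\ell/\pi$. Then choose $x_1\in(x_e,x_2)$ such that, for small $D_1$, $|B|\le\zeta^2$ on $[0,x_1]$ and $B>0$ on $[x_1,\pi]$. Both solutions are at most $\pi e^{\pi\zeta/\sqrt{D_1}}$ at $x_1$, and both decrease beyond $x_1$. Comparison with $D_1\phi''=b^2\phi$ on $[x_2,\pi]$ gives

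$$1\le\frac{\pi^2b\,D_1^{-1/2}\,e^{2\pi\zeta/\sqrt{D_1}}}{\sinh(\ell/\sqrt{D_1})\cosh(\ell/\sqrt{D_1})}\longrightarrow0,$$

a contradiction. ∎

For $a_2/U_{22}<n_2<\beta_2$, the critical ratios in either limit are therefore

$$N_{C1}=\frac1{n_2}\,h_1^{-1}\!\Big(\frac{U_{22}n_2-a_2}{U_{12}}\Big),\qquad N_{C2}=\frac{a_1+U_{12}h_2(n_2)}{U_{11}n_2}. \tag{19}$$

The inverse exists because $h_i$ increases from $0$ to $\beta_i$ on $[0,\beta_i]$. In the deep limit $dh_i/dn_i=(\pi-\xi)/\xi$, so $h_i$ is concave and the deep window contains the shallow one. In both limits the window shrinks to a point at $n_2=\beta_2$.

In the shallow limit the stable region is the quadrilateral $(Mn)_1<a_1$, $(Mn)_2<a_2$. The condition $\sin2\alpha>1$ of Ref. [8] reads $n\cdot(a-Mn)>0$ in our notation. It is only a weighted sum of the two correct inequalities, and it describes a larger ellipse through the four vertices of the quadrilateral.

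As an example, take the case of Fig. 3 of Ref. [8], with $V_{0i}=V_0$, $U_{ii}=U_0$, $U_{12}$ approaching $U_0$ from below, and $n_{cr}=V_0/2U_0$. The shallow window is $|n_1-n_2|<n_{cr}$. The variational criterion gives $(n_1-n_2)^2<n_{cr}(n_1+n_2)$, which is wider by an arbitrarily large factor when $n_1+n_2\gg n_{cr}$.

It remains to connect gaps and loops with the motion. Under constant forces, an initial Bloch state keeps the form $\psi_i=e^{ik_ix}u_i$ with $u_i$ periodic, where

$$i\partial_tu_i=\big[D_i(-i\partial_x+k_i)^2+V_i+(U|u|^2)_i\big]u_i,\qquad k_i=k_i(0)+F_i\tau,\quad\tau=\epsilon t. \tag{20}$$

Let $X=E-e(k)$ be the energy above the lowest band, and let $0<\epsilon\le1$.

**Result 6.** *(a) If both gaps are open for $0\le\tau\le T$ and the initial state is a ground state, then $X\le C_T\epsilon^2$ on that interval. The currents stay within $O(\epsilon)$ of their ground-state values, which are periodic in $k$.*

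*(b) If component $i$ has a loop at $\tau_*$ and $F_i\ne0$, then for all small $\delta>0$, every solution with any $\epsilon$ satisfies*

$$\max_{|\tau-\tau_*|\le\delta}X\ge3D_i|F_iJ_i|\,\delta.$$

Adiabatic theorems for the Gross-Pitaevskii equation are known [17,18]. Part (a) uses a corrected energy and Gronwall's inequality, as Ref. [18] does, and we include it only to cover the present system.

*Proof of (a).* The linear response $\mathcal R=\delta\rho/\delta W$ of a simple lowest eigenstate is nonpositive, so $U^{-1}-\mathcal R$ is invertible. By the implicit function theorem, the periodic part $\Phi$ of the ground state is smooth in $\tau$. Let dots denote $\partial_\tau$, and choose the phases so that $(\Phi_i,\dot\Phi_i)=0$.

Write $u_i=\alpha_i\Phi_i+q_i$ with $q_i\perp\Phi_i$, and put $\delta W=U\delta\rho$. By (5), $X\ge c\sum_i(\|q_i\|_{H^1}^2+\|\delta W_i\|^2)$. From $\dot L_i\Phi_i=-L_i\dot\Phi_i$ we obtain

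$$\frac1\epsilon\frac{dX}{dt}=\sum_i(u_i,\dot L_iu_i)-\langle\dot W\cdot\delta\rho\rangle=-2\sum_i\mathrm{Re}\,\bar\alpha_i(\dot\Phi_i,L_iq_i)-\langle\dot W\cdot\delta\rho\rangle+O(X).$$

Define the phase-invariant quantity $G=\sum_i\mathrm{Im}\,\bar\alpha_i(\dot\Phi_i,u_i)=O(\sqrt X)$. Up to a phase, $i\partial_tu_i=(L_i+\delta W_i)u_i$. We also have $d\alpha_i/dt=O(\sqrt X)$ and $1-|\alpha_i|^2=O(\sqrt X)$, and $(\ddot\Phi_i,\Phi_i)$ is real. Hence

$$2\frac{dG}{dt}=-2\sum_i\mathrm{Re}\,\bar\alpha_i(\dot\Phi_i,L_iq_i)-\langle\dot\rho\cdot\delta W\rangle+O(X+\epsilon\sqrt X).$$

Since $\dot W=U\dot\rho$, the leading terms of the two expressions agree. For large $C_0$, the quantity $Y=X-2\epsilon G+C_0\epsilon^2$ is comparable to $X+\epsilon^2$ and obeys $dY/dt\le C\epsilon Y$. Gronwall's inequality completes the proof.

*Proof of (b).* By Result 1, the ground states at $\tau_*$ form at most four disjoint phase orbits. Suppose the bound fails for arbitrarily small $\delta$. By compactness and continuity in time, the solution then stays within $o(1)$ of one of these orbits throughout the interval. Its energy is at least

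$$e(k(\tau_*))+2(\tau-\tau_*)\sum_lD_lF_lJ_l-o(\delta).$$

The state with $J_i$ reversed is a trial state for $e$, and its slope differs by $4D_i|F_iJ_i|$. So $X\ge4D_i|F_iJ_i|\delta-o(\delta)$ at one end of the interval, a contradiction. ∎

When the two quasi-momenta advance together, Results 3-5 decide which case of Result 6 applies. The bounds (6) also apply when the forces differ.

In conclusion, the stable window predicted in Ref. [8] does exist in the full mean-field theory of a miscible mixture, under condition (15) and in the deep limit. Its limiting edges are given by (19), and it closes at the explicit point $(\beta_1,\beta_2)$, beyond which the ground state is known exactly.

Some cases remain open. We have not computed $\kappa_0$. For $\kappa>\kappa_0$ and outside the deep limit, we exclude a window only for $n_2>\pi\beta_2/\sqrt6$. Result 6 does not treat the borderline case of a closed gap with zero current, or perturbations that break the lattice period [6,11]. Immiscible mixtures, including the parameters of Fig. 1 of Ref. [8], lie outside our analysis.
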